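# A short proof of the quasimodular asymptotics of the CUE spherical integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novak proved that the logarithm of the expected spherical integral of the Circular Unitary Ensemble has a complete $1/N$ expansion for $|q|<1/e$, whose coefficients count monotone covers of a torus. We give a short proof. Its analytic part is one inequality for a single Young diagram, obtained by summing a geometric series. The argument also applies to hypergeometric functions of the CUE.

## 1. Introduction

With normalized Haar measure on the unitary group $\mathrm U_N$, put

$$
K_N(q)=\iint e^{qN\operatorname{Tr}AUA^*U^*}\,dU\,dA .
$$

A *configuration of length $r$* on a finite set $S$ of positive integers is a tuple $(\pi_1,\pi_2,\tau_1,\dots,\tau_r)$ of permutations of $S$ such that

$$
\pi_1\pi_2\pi_1^{-1}\pi_2^{-1}\tau_1\cdots\tau_r=\mathrm{id},
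$$

where the $\tau_i=(a_i\ b_i)$ are transpositions with $a_i<b_i$ and $b_1\le\dots\le b_r$. A commutator is an even permutation, so $r$ is even. The configuration is *transitive* if its entries generate a group acting transitively on $S$.

Let $F_g^d$ be the number of transitive configurations of length $2g-2$ on $\{1,\dots,d\}$, and put

$$
F_g(q)=\sum_{d\ge1}F_g^d\,\frac{q^d}{d!}.
$$

**Theorem** (Novak [N2, Theorem 1.1]). *Each $F_g$ is holomorphic on the unit disc $\mathbb D$. Fix $0\le\varepsilon<1/e$ and $m\ge1$. For all large $N$, the function $K_N$ has no zero in $|q|\le\varepsilon$, and its logarithm $L_N$, normalized by $L_N(0)=0$, satisfies*

$$
\sup_{|q|\le\varepsilon}\Big|L_N(q)-\sum_{g=1}^mN^{2-2g}F_g(q)\Big|=O(N^{-2m}).
$$

In [N2] the error is written $o(N^{2-2m})$. Since $m$ is arbitrary, the two statements are equivalent.

### Previous work

The large-$N$ limit of each Taylor coefficient of $K_N$ was found by Palheta, Barbosa and Novaes [PBN]. Novak [N1] expanded each Taylor coefficient of $L_N$ to all orders. Hahn, van Ittersum and Leid [HIL] proved that $F_g$ is quasimodular for $g\ge2$. Their result explains the title and is not used here.

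The difficulty in the theorem is to pass from individual Taylor coefficients to a uniform estimate. The only earlier proof I know is that of [N2], which has three stages.

1. It proves the case $m=1$. This uses a minimization of content polynomials, a subexponential bound for the partition numbers, a Vitali-type argument, and Hurwitz's theorem on zeros.
2. It proves a concentration inequality. This uses Schur convexity of complete symmetric polynomials, estimates for Stirling numbers, and counts of covers whose components all have high genus. Holomorphy of $F_g$ is taken from [HIL].
3. It deduces the general case from the Borel–Carathéodory inequality and a second Vitali-type argument.

### What is new

We replace these three stages by the Lemma in Step 2, which gives every order at once. None of the tools just listed is needed.

The idea is as follows. $K_N$ is a sum over Young diagrams, and a diagram with $d$ cells contributes at most $(e|q|)^d$. Since $e|q|<1$, we can afford to lose any fixed power of $d$. So it is enough to approximate the weight of a diagram with an error of order $e^d(d^2/N)^k$. For $2d^2\le N$ this is the tail of a geometric series. For $2d^2>N$ it follows from the triangle inequality. By contrast, [N2] estimates the $1/N$ series for all $d\le N$, up to the edge of its disc of convergence, and this is what calls for finer tools.

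The algebraic identities in Steps 1 and 3 are known [PBN, GGN, HIL, N2], and we derive them from textbook facts. The bound $W_N(\lambda)\le e^d$ in Step 2 occurs in [N2] with a longer proof. The idea of dividing by a truncated exponential in Step 4 is also from [N2]. Lemoine and Maïda [LM] earlier combined termwise Taylor expansion with tail bounds to expand another sum over partitions, the Yang–Mills partition function of the torus.

Section 2 contains the whole proof. Section 3 gives two by-products: the range of $\varepsilon$ is optimal, and the expansion extends to the hypergeometric functions of [N1].

## 2. Proof of the theorem

### Notation and textbook facts

Let $\lambda$ be a Young diagram with $d=|\lambda|$ cells and $\ell(\lambda)$ rows. We allow the empty diagram. The cell in row $i$ and column $j$ has *content* $j-i$. If $c_1,\dots,c_d$ are the contents of $\lambda$, put

$$
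h_r(\lambda)=\sum_{i_1\le\dots\le i_r}c_{i_1}\cdots c_{i_r},\qquad h_0(\lambda)=1 .
$$

Let $V^\lambda$ be the irreducible representation of the symmetric group $S_d$ indexed by $\lambda$, and let $f_\lambda$ be its dimension. We use three classical facts, all of which also underlie [N2].

**(A) Schur–Weyl duality and the hook formulas** [S, §§7.12, 7.21 and Appendix 2 to Ch. 7]. For $\ell(\lambda)\le N$, the Schur polynomial $s_\lambda$ is an irreducible character of $\mathrm U_N$, and

$$
(\operatorname{Tr}X)^d=\sum_{|\lambda|=d,\ \ell(\lambda)\le N}f_\lambda\, s_\lambda(X),
\qquad
s_\lambda(I)=\frac{f_\lambda}{d!}\prod_{i=1}^d(N+c_i).
$$

**(B) Jucys's theorem** [J]. The elements $J_b=\sum_{a<b}(a\ b)$ of $\mathbb C S_d$ commute. For a symmetric polynomial $p$, the element $p(J_1,\dots,J_d)$ acts on $V^\lambda$ as the scalar $p(c_1,\dots,c_d)$.

**(C) Frobenius's commutator formula.** If $\rho$ is an irreducible $n$-dimensional representation of a compact (possibly finite) group with normalized Haar measure, then

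$$
\iint\rho(yzy^{-1}z^{-1})\,dy\,dz=n^{-2}I .
$$

Indeed, with $\chi=\operatorname{Tr}\rho$, Schur's lemma and $\int|\chi|^2=1$ give $\int\rho(yzy^{-1})\,dy=\chi(z)I/n$ and $\int\chi(z)\rho(z^{-1})\,dz=I/n$.

### Step 1. The integral is a sum over diagrams

By (C), $\iint s_\lambda(AUA^*U^*)\,dU\,dA=1/s_\lambda(I)$. Expand the exponential in $K_N$, integrate term by term, and apply (A). This gives

$$
K_N(q)=\sum_\lambda W_N(\lambda)\,q^{|\lambda|},
\qquad
W_N(\lambda)=
\begin{cases}
\prod_{i=1}^d(1+c_i/N)^{-1},&\ell(\lambda)\le N,\\
0,&\ell(\lambda)>N.
\end{cases}
\tag{1}
$$

### Step 2. The estimate

The sum defining $h_r(\lambda)$ has at most $d^r$ terms, each of absolute value at most $d^r$. Hence

$$
|h_r(\lambda)|\le d^{2r}.\tag{2}
$$

**Lemma.** *For all $N,k\ge1$ and every diagram $\lambda$ with $d$ cells,*

$$
\Big|W_N(\lambda)-\sum_{r<k}(-N)^{-r}h_r(\lambda)\Big|\le 3e^d\Big(\frac{2d^2}{N}\Big)^k .
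$$

*Proof.* We first show that $0\le W_N(\lambda)\le e^d$. We may assume $\ell(\lambda)\le N$. In a column of height $n\le N$, the $i$th cell has content $c\ge1-i$, so

$$
1+\frac cN\ \ge\ 1-\frac{i-1}{n}=\frac{n-i+1}{n}.\tag{3}
$$

The column therefore contributes a positive factor of at most $n^n/n!\le e^n$ to $W_N(\lambda)$. The column heights add up to $d$, which proves the claim.

Now put $x=2d^2/N$. By (2), $N^{-r}|h_r(\lambda)|\le(x/2)^r$.

If $x\le1$, then $\ell(\lambda)\le N$ and all $|c_i|<N$. Expanding each factor in (1) as a geometric series gives $W_N(\lambda)=\sum_{r\ge0}(-N)^{-r}h_r(\lambda)$. So the error is at most $\sum_{r\ge k}(x/2)^r\le2x^k$.

If $x>1$, the error is at most $e^d+\sum_{r<k}(x/2)^r\le(e^d+2)x^k$. ∎

Euler's series $\sum_\lambda q^{|\lambda|}=\prod_{n\ge1}(1-q^n)^{-1}$ converges on $\mathbb D$. Hence so does $\sum_\lambda|\lambda|^jq^{|\lambda|}$ for every $j\ge0$. By (2), the series

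$$
H_r(q)=\sum_\lambda h_r(\lambda)\,q^{|\lambda|}
$$

converges absolutely on $\mathbb D$. Multiply the Lemma by $|q|^{|\lambda|}$ and sum over $\lambda$. For $|q|\le\varepsilon<1/e$ we obtain

$$
\Big|K_N(q)-\sum_{r<k}(-N)^{-r}H_r(q)\Big|
\le3\Big(\frac2N\Big)^k\sum_\lambda|\lambda|^{2k}(e\varepsilon)^{|\lambda|}=O(N^{-k}).
\tag{4}
$$

### Step 3. The coefficients count configurations

The number of configurations of length $r$ on $\{1,\dots,d\}$ is the coefficient of the identity in

$$
T=\Big(\sum_{\pi_1,\pi_2\in S_d}\pi_1\pi_2\pi_1^{-1}\pi_2^{-1}\Big)\sum_{b_1\le\dots\le b_r}J_{b_1}\cdots J_{b_r}.
$$

This coefficient is $1/d!$ times the trace of $T$ in the regular representation, which contains $f_\lambda$ copies of each $V^\lambda$. By (B) and (C), $T$ acts on $V^\lambda$ as the scalar $(d!/f_\lambda)^2h_r(\lambda)$. So the number of configurations is $d!\sum_{|\lambda|=d}h_r(\lambda)$.

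Thus $H_r$ is the exponential generating function of all configurations of length $r$. In particular, the Taylor coefficients of $F_g$ lie between $0$ and those of $H_{2g-2}$. Therefore $F_g$ is holomorphic on $\mathbb D$.

A configuration induces a transitive configuration on each orbit of the group it generates: restrict $\pi_1,\pi_2$ to the orbit, and keep, in order, the transpositions supported there. Conversely, transitive configurations on the blocks of a set partition arise from exactly one configuration. The reason is that transpositions from different blocks have different larger entries, so their lists have exactly one interleaving with $b_1\le\dots\le b_r$. The product relation then holds because it holds on each block.

Lengths add under this bijection. By order-preserving relabelling, the counts on a block depend only on its size. Give a configuration of length $r$ the weight $t^r$. The exponential formula [S, Corollary 5.1.6] now yields the identity of formal power series

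$$
\sum_{r\ge0}t^rH_r(q)=\exp\sum_{g\ge1}t^{2g-2}F_g(q).\tag{5}
$$

### Step 4. Taking the logarithm

Put $P(q,t)=\sum_{g=1}^mt^{2g-2}F_g(q)$ and $P_N(q)=P(q,1/N)=P(q,-1/N)$. The function $e^P$ is holomorphic on $\mathbb D\times\mathbb C$. By (5), its coefficient of $t^r$ is $H_r(q)$ for every $r<2m$. Apply Taylor's theorem at $t=-1/N$, and then (4) with $k=2m$. Uniformly for $|q|\le\varepsilon$,

$$
e^{P_N(q)}=\sum_{r<2m}(-N)^{-r}H_r(q)+O(N^{-2m})=K_N(q)+O(N^{-2m}).
$$

The functions $P_N$ are uniformly bounded on this disc, so $K_Ne^{-P_N}=1+O(N^{-2m})$. For large $N$, it follows that $K_N$ has no zero there, and that

$$
P_N+\operatorname{Log}\big(K_Ne^{-P_N}\big)=P_N+O(N^{-2m})
$$

is a holomorphic logarithm of $K_N$. It vanishes at $q=0$, so it is $L_N$. This proves the theorem. ∎

*Remark on the branch.* Setting $t=0$ in (5) gives $F_1(q)=-\sum_{n\ge1}\log(1-q^n)$. Hence $|F_1|\le e/(e-1)^2<1$ on $|q|\le1/e$. So for large $N$, $L_N$ is also the pointwise principal logarithm of $K_N$ on $|q|\le\varepsilon$.

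## 3. Two by-products

Nothing in this section is needed for the theorem.

### The range of $\varepsilon$ is optimal

**Proposition 1.** *The expansion in the theorem fails at $q=1/e$.*

*Proof.* Suppose $|\lambda|<N$, and let $\lambda'$ be the transposed diagram. Then

$$
W_N(\lambda)W_N(\lambda')=\prod_i(1-c_i^2/N^2)^{-1}\ge1,
$$

so $W_N(\lambda)+W_N(\lambda')\ge2$. In (1), keep only these diagrams and the single column of height $N$. By Stirling's formula,

$$
K_N(1/e)\ge\sum_{|\lambda|<N}e^{-|\lambda|}+\frac{N^Ne^{-N}}{N!}
=H_0(1/e)+O(2^{-N})+\frac{1+o(1)}{\sqrt{2\pi N}}.
$$

Thus $L_N(1/e)-F_1(1/e)$ is eventually at least a positive constant times $N^{-1/2}$. The expansion would make it $O(N^{-2})$. ∎

### Hypergeometric functions of the CUE

Let

$$
G(y)=\frac{(1+u_1y)\cdots(1+u_\alpha y)}{(1+v_1y)\cdots(1+v_\beta y)},\qquad \alpha\le\beta,
$$

where the parameters are complex and $v_j\notin(-\infty,0]\cup(1,\infty)$. The expected hypergeometric function of the CUE with these parameters [N1, §3] is

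$$
K_N^G(q)=\sum_{\ell(\lambda)\le N}q^{|\lambda|}\prod_iG(c_i/N).
$$

Define $Z_r$ and $\Phi_r$ by the formal identities

$$
\sum_\lambda q^{|\lambda|}\prod_iG(tc_i)=\sum_{r\ge0}t^rZ_r(q)=\exp\sum_{r\ge0}t^r\Phi_r(q),\qquad \Phi_r(0)=0.
$$

As explained in [N2], the expansion of $\log K_N^G$ was obtained in [N1] up to an interchange of limits, and [N2] justifies this interchange for $G(y)=1/(1+y)$. The proof above justifies it for every $G$.

**Proposition 2.** *Each $\Phi_r$ is holomorphic on $\mathbb D$. There is $M\ge1$, depending only on $G$, such that for every $\varepsilon<1/M$ and $k\ge1$,*

$$
\log K_N^G(q)=\sum_{r<k}N^{-r}\Phi_r(q)+O(N^{-k})
$$

*as $N\to\infty$, uniformly for $|q|\le\varepsilon$.*

*Proof.* The function $G$ is bounded at infinity. Its only possible pole on $[-1,\infty)$ is at $-1$, and has order at most $\beta$. So for some $C\ge1$,

$$
|G(y)|\le C\max\{1,(1+y)^{-1}\}^\beta\qquad(y>-1).
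$$

By (3), the maximum at $y=c/N$ is at most $n/(n-i+1)$. Hence $\prod_i|G(c_i/N)|\le M^d$ whenever $\ell(\lambda)\le N$, where $M=Ce^\beta$.

Put $\kappa=1+\sum|u_i|+\sum|v_j|$. The series $\prod_iG(tc_i)$ is dominated coefficientwise by

$$
\prod_i(1-|u_i|\,d\,t)^{-d}\prod_j(1-|v_j|\,d\,t)^{-d},
$$

so its coefficient of $t^r$ has modulus at most $(\kappa d^2)^r$. In particular, each $Z_r$ is holomorphic on $\mathbb D$.

With $x=2\kappa d^2/N$, the two cases in the proof of the Lemma bound the error for each diagram by $3M^dx^k$. Summing as in (4) gives

$$
K_N^G=\sum_{r<k}N^{-r}Z_r+O(N^{-k})
$$

uniformly for $|q|\le\varepsilon<1/M$.

Finally, $Z_0=e^{F_1}$ has no zero in $\mathbb D$. We have $\Phi_0=F_1$, and every other $\Phi_r$ is a polynomial in $Z_1/Z_0,\dots,Z_r/Z_0$. So all $\Phi_r$ are holomorphic on $\mathbb D$. Step 4, applied to $P=\sum_{r<k}t^r\Phi_r$ at $t=1/N$, completes the proof. ∎

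## References

[GGN] I. P. Goulden, M. Guay-Paquet and J. Novak, *Monotone Hurwitz numbers and the HCIZ integral*, Ann. Math. Blaise Pascal 21 (2014), 71–89.

[HIL] M. A. Hahn, J.-W. M. van Ittersum and F. Leid, *Triply mixed coverings of arbitrary base curves: quasimodularity, quantum curves and a mysterious topological recursion*, arXiv:1901.03598.

[J] A.-A. A. Jucys, *Symmetric polynomials and the center of the symmetric group ring*, Rep. Math. Phys. 5 (1974), 107–112.

[LM] T. Lemoine and M. Maïda, *Gaussian measure on the dual of U(N), random partitions, and topological expansion of the partition function*, Ann. Probab. 53 (2025), 1738–1763.

[N1] J. Novak, *Hypergeometric functions of random matrices and quasimodular forms*, arXiv:2410.04243.

[N2] J. Novak, *Quasimodular asymptotics of spherical integrals*, arXiv preprint, February 2025.

[PBN] P. H. S. Palheta, M. R. Barbosa and M. Novaes, *Commutators of random matrices from the unitary and orthogonal groups*, arXiv:2004.09266.

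[S] R. P. Stanley, *Enumerative Combinatorics, Volume 2*, Cambridge University Press, 1999.
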